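\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcC}{\mathcal C}\newcommand{\mcT}{\mathcal T}
\newcommand{\BM}{\mathscr B}\newcommand{\EM}{\mathscr E}\newcommand{\gtm}{\mathfrak m}
\newcommand{\Comb}{\operatorname{Cmb}}\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\eo}{e_{\mathrm{orb}}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$G$-combinatorial type and complements]{The $G$-combinatorial type as an invariant of the complement of a plane curve}
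\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shirane proved that the $G$-combinatorial type of a plane curve $\mcC$ is preserved by homeomorphisms of the pair $(\PP^2,\mcC)$. For curves of log general type, we show that it is preserved by proper homotopy equivalences of complements, up to a Cremona transformation that does not change the complement. The only exceptions have complements finitely covered by a product of two curves, and exceptions do occur. The main step is to show that in all other cases every homeomorphism of boundary manifolds preserves orientation. We also deduce that the exterior of a curve without rational components determines its embedded topology among curves of log general type, and we distinguish the complements of quasi-triangular curves.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{plane curve} is a reduced curve $\mcC$ in the complex projective plane $\PP^2$. Its \emph{embedded topology} is the homeomorphism class of $(\PP^2,\mcC)$. Its \emph{combinatorics} $\Comb(\mcC)$ is the weighted dual graph of its total transform in the minimal good embedded resolution, with the strict transforms of its components distinguished. We write $\mcT(\mcC)$ for a closed tubular neighborhood, $\BM(\mcC):=\partial\mcT(\mcC)$ for the oriented \emph{boundary manifold}, and $\EM(\mcC):=\PP^2\setminus\mcT(\mcC)^\circ$ for the \emph{exterior}.

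For a surjection $\theta$ from $\pi_1(\PP^2\setminus\mcC)$ onto a finite group $G$, Shirane \cite{Sh} defined the \emph{$G$-combinatorics} $\Comb_G(\mcC,\theta)$, which records how the total transform lifts to the $G$-cover. The splitting type, splitting number, connected number and splitting graph can all be recovered from it. His main theorem \cite[Theorem~1.3]{Sh} says that $\Comb_G$ is preserved by homeomorphisms of pairs compatible with the surjections. The proof needs the homeomorphism on the curve itself, since it starts from the local topology of the singular points. We ask what remains true when only the complements are compared.

Answers are known for special curves. For line arrangements, Jiang and Yau \cite{JY} studied how the complement determines the combinatorics, and Guerville-Ball\'e \cite[Section~2]{GB} showed that the loop linking number of a combinatorially stable arrangement is an invariant of the complement. Artal, Cogolludo and Mart\'in-Morales \cite[Theorem~2.2]{ACM} did the same for a linking invariant of a smooth curve with three maximal tangents. These papers apply the theory of Waldhausen \cite{W1,W2} and Neumann \cite{Ne} to the boundary manifold, and so do we.

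Two difficulties arise for arbitrary curves. First, a Cremona transformation can preserve the complement and change the combinatorics. We call $\mcC^\dagger$ a \emph{Cremona model} of $\mcC$ if a birational self-map of $\PP^2$ restricts to an isomorphism $\PP^2\setminus\mcC\to\PP^2\setminus\mcC^\dagger$, and we identify the two complements by this map. Such a map can contract only rational components of $\mcC$, so it is linear if there are none. Secondly, a homeomorphism of complements can reverse orientation, which a homeomorphism of $\PP^2$ cannot do.

We say that $\mcC$ is \emph{of log general type} if $\PP^2\setminus\mcC$ has logarithmic Kodaira dimension $2$. This holds for every curve of degree at least $4$ with a non-rational component (Remark~\ref{rem:lgt}). The manifold $\BM(\mcC)$ is then aspherical, so an isomorphism between the fundamental groups of two such manifolds either preserves or reverses orientation. We say that $\mcC$ is \emph{of product type} if it is reducible, it has a rational component, and a finite \'etale cover of $\PP^2\setminus\mcC$ is a product of two curves.

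\begin{thm}\label{thm:A}
Let $\mcC_1,\mcC_2$ be plane curves of log general type, and let $\Psi\colon\pi_1(\BM(\mcC_1))\to\pi_1(\BM(\mcC_2))$ be any isomorphism.
\begin{enumerate}
\item If $\Psi$ reverses orientation, then both curves are of product type.
\item If $\Psi$ preserves orientation, then there is a Cremona model $\mcC_1^\dagger$ of $\mcC_1$ such that $\Psi$ is induced by a homeomorphism $(\mcT(\mcC_1^\dagger),\mcC_1^\dagger)\to(\mcT(\mcC_2),\mcC_2)$. Moreover, there are an equivalence $\varphi\colon\Comb(\mcC_1^\dagger)\to\Comb(\mcC_2)$ and a sign $\alpha$ such that $\Psi(\gtm_v)$ is conjugate to $\gtm_{\varphi(v)}^{\alpha}$ for the meridian $\gtm_v$ of every vertex $v$.
\end{enumerate}
\end{thm}

Thus the homeomorphism of neighborhoods assumed in \cite[Theorem~1.2]{Sh} is produced from an abstract group isomorphism. Our main result is the following.

\begin{thm}\label{thm:B}
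Let $\mcC_1,\mcC_2$ be plane curves of log general type, not both of product type, with surjections $\theta_i\colon\pi_1(\PP^2\setminus\mcC_i)\to G$ onto a finite group. Let $h\colon\PP^2\setminus\mcC_1\to\PP^2\setminus\mcC_2$ be a homeomorphism, or only a proper homotopy equivalence, such that $\tau\circ\theta_1=\theta_2\circ h_*$ for an automorphism $\tau$ of $G$. Then there are a Cremona model $\mcC_1^\dagger$ of $\mcC_1$, an equivalence $\varphi\colon\Comb(\mcC_1^\dagger)\to\Comb(\mcC_2)$, and a $G$-equivalence
\[ \Comb_G(\mcC_1^\dagger,\theta_1)\longrightarrow\Comb_G(\mcC_2,\theta_2) \]
with respect to $\varphi$. Here $\mcC_1^\dagger$ and $\varphi$ can be chosen independently of $G$ and the $\theta_i$. If $\mcC_1$ has no rational component, one can take $\mcC_1^\dagger=\mcC_1$.
\end{thm}

The theorem also holds for curves of product type if $h$ preserves orientation. It fails for some of them without this assumption, and the orientation-preserving statement fails for some curves that are not of log general type (Remark~\ref{rem:sharp}). The Cremona model cannot be avoided either (Section~\ref{sec:qt}). The proof also gives an analogue of the Gordon--Luecke theorem on knot complements.

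\begin{cor}\label{cor:C}
Let $\mcC_1,\mcC_2$ be plane curves of log general type, not both of product type. Assume that their exteriors are homeomorphic, or that their complements are homeomorphic and have virtually polycyclic fundamental group. Then $\mcC_2$ has the embedded topology of a Cremona model of $\mcC_1$, and of $\mcC_1$ itself if $\mcC_1$ has no rational component.
\end{cor}

We do not know whether the condition on the fundamental group can be removed from this corollary.

Part (ii) of Theorem~\ref{thm:A} adapts known methods. Neumann \cite{Ne} recovered resolution graphs from oriented links of singularities, and Popescu-Pampu \cite{PP} proved the invariance of their plumbing structure. Homeomorphisms that are holomorphic near the double points of a resolution were used by Mar\'in and Mattei \cite{MM} for germs of curves. The main new work is part (i). Orientation reversal was studied for links of singularities in \cite{Ne} and for compact surfaces by Kotschick \cite{Ko}. Our argument combines the Hodge index theorem and Noether's formula with restrictions coming from the embedding in $\PP^2$.

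Section~\ref{sec:pre} constructs the completions that we use. Sections~\ref{sec:comb} and~\ref{sec:rev} prove parts (ii) and (i) of Theorem~\ref{thm:A}. Section~\ref{sec:G} proves Theorem~\ref{thm:B} and Corollary~\ref{cor:C}, and Section~\ref{sec:qt} treats quasi-triangular curves.

\section{Preliminary}\label{sec:pre}

Let $\mcC$ be a plane curve of log general type, of degree $d$ and with $r$ components. Put $U:=\PP^2\setminus\mcC$. Let $\sigma\colon Y\to\PP^2$ be the minimal good embedded resolution, and let $L$ denote the pull-back of a line. The \emph{determinant} of a configuration of curves is that of minus its intersection matrix.

\subsection{Stable completions}
A \emph{completion} of $U$ is a smooth projective surface containing $U$ as the complement of a normal crossing divisor $D$, whose components may have nodes. The divisor $K+D$ is big, and the components of $D$ span the Picard group over $\QQ$. A vertex $v$ of the dual graph is weighted by the geometric genus $g_v$ and the normal Euler number $e_v$ of the component $D_v$. We call $v$ \emph{principal} if $g_v>0$ or $v$ has degree at least $3$.

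\begin{lem}\label{lem:no}
In any completion of $U$ the following hold.
\begin{enumerate}
\item A smooth non-principal component has negative self-intersection.
\item No vertex is adjacent to two rational vertices of degree $1$ and weight $-2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise further blowing-ups give a smooth rational component $F$ of degree at most $2$ with $F^2=0$. Then $F$ is nef and $(K+D)F\le0$, although $K+D$ is big.

(ii) Let $Z$ be the sum of two such curves, pulled back to a completion dominating $Y$. Then $Z^2=-4$, $KZ=0$, and $Z$ has even intersection with every boundary component. Let $d_0$ be the greatest common divisor of the degrees of the components of $\mcC$. Both $Z$ and $d_0L$ are integral combinations of boundary components. Hence $d_0$ divides $ZL$ and $d_0\,ZL$ is even, so $ZL$ is even. The Picard group is unimodular and is generated by $L$ and the boundary components. Therefore $Z=2Z_0$ with $Z_0^2=-1$ and $KZ_0=0$. This contradicts $Z_0^2\equiv KZ_0\pmod2$.
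\end{proof}

Starting from $Y$, contract smooth non-principal $(-1)$-components until none is left. We fix the resulting completion $(Y_0,D)$ and call it the \emph{stable completion}. Let $V$ be its set of principal vertices. This set is not empty. Otherwise $D$ would be a chain or cycle with weights $\le-2$, which is negative semi-definite, or an ample nodal rational curve with $(K+D)D=0$.

The rest of the graph consists of chains. A \emph{twig} is attached to $V$ at one end. A \emph{bridge} is attached at both ends and may be a single edge. Read from $v\in V$, a chain has weights $-b_1,\dots,-b_l\le-2$. Its \emph{type} is the coprime pair $(n,\omega)$ with $n/\omega=b_1-1/(b_2-\cdots)$, or $(1,0)$ if $l=0$. The number $n$ is its determinant. Summing over the ends of chains at $v$, put
\[ \tilde e_v:=e_v+\sum_{\text{chains}}\frac\omega n,\qquad
k_v:=2g_v-2+\sum_{\text{bridges}}1+\sum_{\text{twigs}}\Bigl(1-\frac1n\Bigr). \]
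Let $Y_0\to X$ contract all non-principal components, and let $\Delta=\sum_{v\in V}\Delta_v$ be the image of $D$. A chain of determinant $n$ gives a point $x\in X$, and we put $n_x:=n$. At other points we put $n_x:=1$. At the point given by a chain, $(X,\Delta)$ is the quotient of $\CC^2$, with one or both axes, by a cyclic group of order $n_x$ acting freely off the origin. The classes $\Delta_v$ span $\mathrm{NS}(X)_\QQ$, which has dimension $\#V-r+1$. We have
\begin{equation}\label{eq:int}
(K_X+\Delta)\Delta_v=k_v,\qquad \Delta_v\Delta_w=\sum_{x\in\Delta_v\cap\Delta_w}\frac1{n_x}\quad(v\neq w),\qquad \Delta_v^2=\tilde e_v,
\end{equation}
where the last formula assumes that no bridge joins $v$ to itself.

\begin{lem}\label{lem:k}
We have $k_v>0$ for all $v\in V$.
\end{lem}
\begin{proof}
If there is no bridge at $v$, then $\Delta=\Delta_v$ is ample, and $K_X+\Delta$ is big. If there is a bridge and $k_v\le0$, then $v$ has two twigs of determinant $2$. This contradicts Lemma~\ref{lem:no}(ii).
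\end{proof}

\subsection{Exceptional vertices}
The exceptional locus of $\sigma$ is a union of negative definite trees of determinant $1$. Removing a vertex from its tree leaves the \emph{branches} at that vertex. Their determinants are pairwise coprime, since the tree is unimodular. At most two of them exceed $1$ (cf.\ \cite{EN}). Indeed, a curve has at most two branches when it is created, and later blowing-ups preserve their determinants or add branches of determinant $1$.

We call $v\in V$, or $\Delta_v$, \emph{exceptional} if $\sigma$ contracts the corresponding curve. We call a component of $\mcC$ \emph{hidden} if $Y\to X$ contracts its strict transform, and we call its image in $X$ a \emph{marked point}. Exceptional curves and hidden components are rational.

\begin{lem}\label{lem:plane}
\begin{enumerate}
\item A singular point of $X$ is marked or lies on an exceptional $\Delta_v$.
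\item Two exceptional curves $\Delta_v,\Delta_w$ have at most one unmarked common point.
\item An exceptional $\Delta_v$ without marked points has $\Delta_v^2<0$.
\item An exceptional $\Delta_v$ contains at most two singular points of $X$ that are unmarked and lie on no other exceptional $\Delta_w$. If there are two, of types $(p,\omega)$ and $(q,\eta)$, then $\omega q+\eta p\equiv-1\pmod{pq}$.
\end{enumerate}
\end{lem}
\begin{proof}
The fiber of $Y\to X$ over an unmarked point $x$ is a point or a connected union of $\sigma$-exceptional curves. This gives (ii) and (iii). If such a union lies over a point on no exceptional $\Delta_v$, it is a whole fiber of $\sigma$, so $x$ is smooth. This gives (i). The fiber over a point as in (iv) is a branch at $v$ of determinant $n_x>1$, so there are at most two. If there are two, contract all branches at $v$. The image of the curve has self-intersection $-1/pq$ by unimodularity, and this number is congruent to $\omega/p+\eta/q$ modulo $\ZZ$.
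\end{proof}

\begin{lem}\label{lem:irr}
Let $\mcC$ be irreducible, with strict transform $R\subset Y$. Then $Y\to Y_0$ contracts only vertices of degree $2$. If $R$ lies on a twig of $\Comb(\mcC)$, then this twig is $R$ alone and $R^2\le-2$.
\end{lem}
\begin{proof}
By minimality, no twig of $\Comb(\mcC)$ contains a $\sigma$-exceptional $(-1)$-curve. Suppose that $R$ lies on a twig. The part of the twig beyond $R$ is empty, since otherwise it would be a whole fiber of $\sigma$. So $\mcC$ has one singular point, which is unibranch, and the neighbor of $R$ is a $(-1)$-curve of degree $3$. If $R^2=-1$, contracting $R$ contradicts Lemma~\ref{lem:no}(i). Hence $R^2\le-2$. Thus all twigs have weights $\le-2$. Contractions on bridges change neither these weights nor the degrees of the remaining vertices.
\end{proof}

\begin{rem}\label{rem:lgt}
Let $\mcC$ be any plane curve of degree $d\ge4$ with a non-rational component $C$. On the rational surface $Y$, the class $K_Y+C$ is effective. So $K_Y+\sigma^{-1}(\mcC)$ is equivalent to an effective divisor of degree $d-3>0$ containing all exceptional curves. Such a divisor is big, so $\mcC$ is of log general type.
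\end{rem}

\subsection{Boundary manifolds}
Let $\Sigma\subset D$ be a finite set containing the double points. A plumbed neighborhood $\mcT$ of $D$ is a union of coordinate bidiscs around the points of $\Sigma$ and of disc bundles over the rest of $D$. Up to isotopy in $U$, its boundary is $\BM(\mcC)$, whatever the completion. This manifold is a union of circle bundles $M_v$ with fiber $\gtm_v$, glued along one torus for each edge \cite{Ne}. Its fundamental group is the fundamental group at infinity of $U$.

The part of $\BM(\mcC)$ over a bridge is $[0,1]\times T$ with $T$ a torus (we thicken the torus if $l=0$). The part over a twig is a solid torus with boundary $T$. Read the chain from $v\in V$. Then $H_1(T)$ contains the meridians $\gtm_0=\gtm_v,\gtm_1,\dots,\gtm_l$ and a further class $\gtm_\infty=\gtm_{l+1}$, with $\gtm_{i-1}+\gtm_{i+1}=b_i\gtm_i$. For a bridge, $\gtm_\infty$ is the meridian at the other end. For a twig, it bounds a disc. Orient $T$ as the boundary of the side of $v$. All double points have the same local model, so with one fixed sign convention $\gtm_i\cdot\gtm_{i+1}=1$. Hence
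\begin{equation}\label{eq:chain}
\gtm_v\cdot\gtm_\infty=n,\qquad n\gtm_1=\omega\gtm_v+\gtm_\infty .
\end{equation}
So $M_v$ together with its twigs is a Seifert manifold whose base orbifold is orientable and has Euler characteristic $-k_v<0$. Its singular fibers correspond to the twigs, and the fibers at the two ends of a bridge are not parallel. The following standard result therefore applies.

\begin{fact}[{\cite{W1,W2,JS}; see \cite{S1,S2,BO} for the non-Haken case}]\label{fact}
Let $M,M'$ be closed oriented $3$-manifolds, each formed by joining Seifert manifolds with orientable hyperbolic base orbifolds by copies of $[0,1]\times T$, in such a way that the fibers at the two ends of each copy are not parallel. Then $M,M'$ are aspherical, and every isomorphism $\pi_1(M)\to\pi_1(M')$ is induced by a homeomorphism. Every homeomorphism is isotopic to one that maps the Seifert pieces to the Seifert pieces and preserves their fibers.
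\end{fact}

\section{Combinatorial type and the boundary manifold}\label{sec:comb}

In this section and the next we write $\mcC,\mcC'$ for the two curves of log general type, and use primes for objects attached to $\mcC'$. Let $f\colon\BM(\mcC)\to\BM(\mcC')$ be a homeomorphism of degree $\varepsilon=\pm1$. By Fact~\ref{fact}, after an isotopy it identifies principal vertices, twigs and bridges, and it restricts to fiber-preserving maps $M_v\to M'_v$ for $v\in V=V'$. Write $f_*\gtm_v=\alpha_v\gtm'_v$ with $\alpha_v=\pm1$.

\begin{lem}[cf.\ \cite{Ne}]\label{lem:compare}
We have $g'_v=g_v$ and $\tilde e'_v=\varepsilon\tilde e_v$ for $v\in V$. Corresponding chains satisfy $n'=n$ and $\omega'\equiv\varepsilon\omega\pmod n$. If a bridge joins $v$ and $w$, then $\alpha_v\alpha_w=\varepsilon$.
\end{lem}
\begin{proof}
The base surfaces are homeomorphic, so $g'_v=g_v$. For a chain at $v$ we have $f_*\gtm_\infty=\pm\gtm'_\infty$, and $f$ multiplies intersection numbers on $T$ by $\varepsilon$. By \eqref{eq:chain}, $n'=n$ and $f_*\gtm_\infty=\varepsilon\alpha_v\gtm'_\infty$. This proves the last assertion. Also $\omega\gtm'_v+\varepsilon\gtm'_\infty$ is divisible by $n$, so $\omega'\equiv\varepsilon\omega$.

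If there is a chain at $v$, then $\gtm_v\ne0$ in $H_1(M_v;\QQ)$. The relation $e_v\gtm_v+\sum\gtm_1=0$ in this group reads $\tilde e_v\gtm_v+\sum\gtm_\infty/n=0$, and applying $f_*$ gives $\tilde e'_v=\varepsilon\tilde e_v$. If there is no chain, $\tilde e_v$ is the Euler number of the circle bundle $\BM(\mcC)$, and the same formula holds.
\end{proof}

Now let $\varepsilon=1$. All $\alpha_v$ equal one sign $\alpha$, and corresponding chains have the same weights. So the weighted graphs of $D$ and $D'$ are identified, and $f_*\gtm_i=\alpha\gtm'_i$ along every chain.

\begin{lem}\label{lem:extend}
Let $\varepsilon=1$, and choose $\Sigma,\Sigma'$ with equally many points on corresponding components. Then $f$ is isotopic to the restriction of a homeomorphism $(\mcT,D,\Sigma)\to(\mcT',D',\Sigma')$ which, near $\Sigma$, is holomorphic if $\alpha=1$ and antiholomorphic if $\alpha=-1$.
\end{lem}
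\begin{proof}
Call a map between corresponding plumbing tori \emph{standard} if it is $(z_1,z_2)\mapsto(z_1^\alpha,z_2^\alpha)$ in the coordinates of the unit bidiscs. For $v\in V$, the map $f$ acts on the homology of each torus of $\partial M_v$ as the standard map does. Since $\mathrm{Homeo}(S^1)\simeq O(2)$, a fiber-preserving isotopy makes $f|_{M_v}$ isometric on fibers and standard on the boundary.

Over a chain the weights agree, so there is a homeomorphism $f_0$ which is standard on all tori and is a fiberwise isometric bundle map on each piece. On a twig, $f$ is isotopic to $f_0$ relative to the boundary, because this part is a solid torus. On a bridge, the two maps differ up to such an isotopy by a twist $(t,z)\mapsto(t,\gamma(t)z)$, where $\gamma$ is a loop in the group $T=S^1\times S^1$. Push this twist into a collar in the adjacent $M_v$, where it is a fiberwise isometric bundle map.

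Now $f$ is such a bundle map on every piece and is standard on every torus. A further isotopy of bundle maps matches the remaining points of $\Sigma$ and $\Sigma'$, and makes $f$ the identity or complex conjugation in the coordinates near them. Extend $f$ radially over the disc bundles, and by the identity or conjugation over the bidiscs.
\end{proof}

Theorem~\ref{thm:A}(ii) follows from Fact~\ref{fact} and the next theorem.

\begin{thm}\label{thm:direct}
Let $\varepsilon=1$. There is a Cremona model $\mcC^\dagger$ of $\mcC$ such that $f$ is isotopic to the restriction of a homeomorphism $(\mcT(\mcC^\dagger),\mcC^\dagger)\to(\mcT(\mcC'),\mcC')$. This homeomorphism lifts to the minimal good embedded resolutions, where it induces an equivalence $\varphi\colon\Comb(\mcC^\dagger)\to\Comb(\mcC')$. The lift is holomorphic near all double points of the total transform, or antiholomorphic near all of them.
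\end{thm}
\begin{proof}
Let $\Sigma'$ contain the points blown up by $Y'\to Y'_0$, and apply Lemma~\ref{lem:extend}. A holomorphic or antiholomorphic local isomorphism lifts to the blowing-up of a point and keeps this property. Copying the blowing-ups of $Y'\to Y_0'$ one at a time, we get a completion $(Y^\dagger,D^\dagger)$ of $U$ and a lifted homeomorphism. It identifies the weighted graph of $D^\dagger$ with that of $\sigma'^{-1}(\mcC')$.

By Castelnuovo's criterion, the components of $D^\dagger$ corresponding to the $\sigma'$-exceptional curves can be contracted in the same order. The Picard numbers of $Y^\dagger$ and $Y'$ agree, since each is the rank of the intersection matrix of the boundary. So the contracted surface is smooth and rational with Picard number $1$, that is, it is $\PP^2$. The image $\mcC^\dagger$ of $D^\dagger$ is a Cremona model of $\mcC$. Its minimal good embedded resolution is $Y^\dagger$, because minimality can be read from the graph. The lifted homeomorphism matches the fibers of the two contractions, so it descends.
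\end{proof}

\section{Orientation reversal}\label{sec:rev}

In this section we assume $\varepsilon=-1$ and prove Theorem~\ref{thm:A}(i).

\subsection{A numerical identity}
Put $V_\pm:=\{v\in V\mid\alpha_v=\pm1\}$ and $\Delta_\pm:=\sum_{v\in V_\pm}\Delta_v$. By Lemma~\ref{lem:compare}, every bridge joins $V_+$ to $V_-$. By \eqref{eq:int}, the rule $\Delta_v\mapsto\alpha_v\Delta'_v$ defines an isomorphism $\iota\colon\mathrm{NS}(X)_\QQ\to\mathrm{NS}(X')_\QQ$ that changes the sign of the intersection form. The Hodge index theorem on both sides shows that these spaces have dimension $2$. Hence
\[ \#V=r+1,\qquad r'=r,\qquad e(X)=4, \]
where $e$ is the topological Euler characteristic. As $\Delta$ is connected, both $V_+$ and $V_-$ are non-empty. If $\mcC$ has $u$ hidden components, then $V$ has $u+1$ exceptional vertices. Put
\[ P_\pm:=\tfrac12\bigl(K_X+\Delta\mp\iota^{-1}(K_{X'}+\Delta')\bigr). \]
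Then $P_++P_-=K_X+\Delta$, and $P_\pm\Delta_v$ equals $k_v$ for $v\in V_\pm$ and $0$ for $v\in V_\mp$. The corresponding classes on $X'$ satisfy $P_\pm'^2=-P_\pm^2$.

\begin{lem}\label{lem:identity}
We have $P_+P_-=e(U)$.
\end{lem}
\begin{proof}
Let $g:=\sum g_v$, and let $\beta$ be the first Betti number of the graph of $D$. Then $e(U)=4-e(\Delta)=2-r+2g+\beta$. If $D$ has $N$ components, Noether's formula gives $K_{Y_0}^2=9+r-N$. By adjunction,
\[ (K_{Y_0}+D)^2=7+r+4g+2\beta-\sum(e_v+3), \]
where the sum is over all vertices.

On the contracted curves, $K_{Y_0}+D$ has degree $-1$ at the tips of twigs and degree $0$ elsewhere. Hence $(K_X+\Delta)^2=(K_{Y_0}+D)^2+\sum_{\text{twigs}}\bar\omega/n$, where $0<\bar\omega<n$ is inverse to $\omega$ modulo $n$. The contributions of corresponding twigs add up to $1$.

Corresponding non-empty chains have types $(n,\omega)$ and $(n,n-\omega)$. Riemenschneider's duality (see \cite{PP}) gives $\sum(b_i-1)=\sum(b'_j-1)=l+l'-1$, so $\sum(3-b_i)+\sum(3-b'_j)=2$. For $v\in V$, the equality $\tilde e'_v=-\tilde e_v$ says that $-(e_v+e'_v)$ is the number of ends of non-empty chains at $v$. So $\sum(e_v+3)+\sum(e'_v+3)$ equals $6\,\#V$ plus the number of twigs. Therefore
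\[ 4P_+P_-=(K_X+\Delta)^2+(K_{X'}+\Delta')^2=2(7+r+4g+2\beta)-6(r+1)=4e(U).\qedhere \]
\end{proof}

\subsection{Reducible curves}
Let $r\ge2$. We may assume $\#V_+\ge2$. The curves $\Delta_v$ with $v\in V_+$ are disjoint, and their classes lie on the line $P_-^\perp$. So they are proportional and have square zero. Since $X$ is rational, they are supports of fibers of a fibration $\pi\colon X\to\PP^1$. All fibers are irreducible, because $X$ has Picard number $2$. The components of $\Delta_-$ are horizontal.

Let $F$ be a general fiber, $g_F$ its genus, and $m_b$ the multiplicity of the fiber over $b$. Put $t(x):=1-1/n_x$ and
\begin{gather*}
\eo:=4-\sum_{x\in X}t(x),\qquad \kappa:=-2+\sum_b\Bigl(1-\frac1{m_b}\Bigr),\\
c_v:=(K_X+\Delta_v)\Delta_v=2g_v-2+\sum_{x\in\Delta_v}t(x).
\end{gather*}
Additivity of the orbifold Euler characteristic and Lemma~\ref{lem:identity} give
\[ \eo=e(U)-\sum k_v+\Delta_+\Delta_-=(P_+-\Delta_-)(P_--\Delta_+). \]
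The first factor has degree $2g_F-2$ on $F$. The second is a multiple of $F$ and has degree $c_w$ on $\Delta_w$ for $w\in V_-$. Hence
\begin{equation}\label{eq:eorb}
P_--\Delta_+=\frac{c_w}{F\Delta_w}F,\qquad \eo=\frac{(2g_F-2)c_w}{F\Delta_w}\qquad(w\in V_-).
\end{equation}

We use the usual counts of singularities and tangencies of a foliation (cf.\ \cite{Br}). In an orbifold chart over $b$, write $\pi=\phi^{m_b}$ with $\phi$ reduced. The forms $d\phi$ define a section with isolated zeros of $\Omega_X^1$ twisted by an orbifold line bundle of class $-\kappa F$. Counting its zeros, and those of its restriction to the tangent bundle of $\Delta_w$, gives
\[ \mu:=\eo-\kappa(2g_F-2)\ge0,\qquad \delta_w:=c_w-\kappa F\Delta_w\ge0 . \]
If $\mu=0$, the reduced fibers are smooth in the charts. If also $\delta_w=0$, they are transverse to $\Delta_w$ there. By \eqref{eq:eorb},
\begin{equation}\label{eq:mu}
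\mu=(2g_F-2)\,\delta_w/(F\Delta_w).
\end{equation}
Suppose $\mu=0$, and take a finite base change whose ramification indices over each $b$ are divisible by $m_b$. Each local group acts faithfully on the coordinate $\phi$, so the normalized pull-back of $X$ is a smooth family of curves. Its relative canonical class is the pull-back of $K_X-\kappa F$.

\begin{lem}\label{lem:smooth}
After exchanging $V_+$ and $V_-$ if necessary, we have $\mu=0$ and $\delta_w=0$ for all $w\in V_-$, on both $X$ and $X'$.
\end{lem}
\begin{proof}
For $v\in V_+$, the number $c_v=c'_v$ has the sign of $g_F-1$. So the following cases are the same on the two sides.

If $g_F=0$, the claim follows from \eqref{eq:mu}. If $g_F=1$, then $\mu=0$. A smooth family of genus one curves over a complete curve has numerically trivial relative canonical class, so $K_X\equiv\kappa F$. Thus $\delta_w=\Delta_w^2$, and likewise $\delta'_w=\Delta_w'^2=-\Delta_w^2$. Both therefore vanish.

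Let $g_F\ge2$. If $\#V_-\ge2$, there is a second fibration, and by the previous cases we may assume $c_w>0$ for $w\in V_-$. Since $\PP^2$ has no non-constant morphism to $\PP^1$, some component $H$ of $\Delta_-$ is exceptional. There is only one. Indeed, two disjoint rational curves with $c_w>0$ would give $\sum t(x)>4$, whereas \eqref{eq:eorb} would give $\eo>0$.

So there are exactly $u$ exceptional fibers $E_1,\dots,E_u$. By Lemma~\ref{lem:plane}(iii), each contains exactly one marked point, and there are no other marked points. Put $\nu_i:=\#(E_i\cap H)$, and let $t_H$ be the sum of $t(x)$ over $H\setminus\bigcup E_i$. By Lemma~\ref{lem:plane}, we have $\nu_i\in\{1,2\}$, the sum $t_H$ has at most two non-zero terms, and all singular points lie on $H\cup\bigcup E_i$. Put $\lambda:=(2g_F-2)/(FH)>0$. Then $c_{E_i}=\lambda E_iH$, so
\[ \eo=4-t_H-\sum_i(2+\lambda E_iH),\qquad c_H=-2+t_H+\sum_i(\nu_i-E_iH). \]
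The equation $\eo=\lambda c_H$ of \eqref{eq:eorb} becomes
\begin{equation}\label{eq:u}
4-2u-t_H=\lambda\Bigl(t_H-2+\sum_i\nu_i\Bigr).
\end{equation}
If $u=0$, the two sides have opposite signs.

Suppose $u=1$. On $Y$, the class $F$ is orthogonal to all $\sigma$-exceptional curves except $H$. Hence $F/(FH)=cL+H^*$, where $c\in\QQ$ and $H^*$ is the vector dual to $H$ in the unimodular exceptional lattice. Since $F^2=0$, the number $c^2=-(H^*)^2$ is the product of the determinants of the branches at $H$. So $c$ is an integer, and these coprime determinants are squares. In particular each non-zero term of $t_H$ lies in $[3/4,1)$. Also $F/(FH)$ is an integral class of square zero, so $\lambda=K_YF/(FH)$ is even and $\lambda\ge2$. Now \eqref{eq:u} gives $t_H=2/(\lambda+1)\in(0,2/3]$ if $\nu_1=2$, and $t_H=(\lambda+2)/(\lambda+1)\in(1,4/3]$ if $\nu_1=1$. Both are impossible.

Therefore $u\ge2$, and \eqref{eq:u} forces $u=2$, $t_H=0$ and $\nu_1=\nu_2=1$. Let $m_1,m_2$ be the multiplicities of $E_1,E_2$. Then $c_H=-(1/m_1+1/m_2)FH<0$, so $\Delta_-=H$. Since $\kappa\ge-1/m_1-1/m_2$, we get $\delta_H=0$, and then $\mu=0$ by \eqref{eq:mu}. The same argument applies to $X'$.
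\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) for $r\ge2$]
By Lemma~\ref{lem:smooth}, a finite base change turns $(X,\Delta_-)$ into a smooth family of curves with disjoint sections. Its punctured fibers are hyperbolic, since $P_+F>0$. By \eqref{eq:eorb}, its relative log canonical class is the pull-back of $K_X-\kappa F+\Delta_-=P_+$. The square of this class is non-negative, and it is zero only if the pointed fibers are all isomorphic. This is the ampleness of $\kappa_1$ on $\overline{\mathcal M}_{g,n}$ \cite{Co}. The same holds on $X'$, and $P_+'^2=-P_+^2$. Hence $P_+^2=0$, and both families are isotrivial.

The curve $\pi(U)$ is affine, so it has a finite cover with ramification index exactly $m_b$ over each of its points $b$. The normalized pull-back of $U$ is \'etale over $U$ and is a smooth isotrivial family of punctured curves. The fiber has finite automorphism group, so a further finite \'etale base change makes this family a product.

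Finally, $P_+^2=P_+\Delta_w=0$ gives $\Delta_w^2=0$ for $w\in V_-$. Thus all components of $\Delta$ have square zero. One of them is exceptional, so Lemma~\ref{lem:plane}(iii) gives a hidden, hence rational, component of $\mcC$. So $\mcC$ is of product type, and by symmetry so is $\mcC'$.
\end{proof}

\subsection{Irreducible curves}
The following lemma completes the proof of Theorem~\ref{thm:A}.

\begin{lem}
The case $r=1$ does not occur.
\end{lem}
\begin{proof}
Suppose $r=1$, so that $V=\{1,2\}$. Put $a:=\Delta_1^2$, $b:=\Delta_2^2$ and $m:=\Delta_1\Delta_2$, and let $\nu$ be the number of bridges. Lemma~\ref{lem:identity} reads
\begin{equation}\label{eq:two}
k_1k_2m=(2g_1+2g_2+\nu)(m^2-ab).
\end{equation}

\emph{Step 1: both curves are hidden.}
Suppose that $\mcC$ is not hidden, and let $\Delta_2$ be the exceptional curve. By Lemma~\ref{lem:plane}, $b<0$, the vertex $1$ has no twig, and $X$ has at most two singular points. If both $\Delta'_i$ were exceptional, we would have $g_1=0$ and $\nu\le2$, hence $k_1\le0$. So $\mcC'$ is not hidden either. Since $b'>0$, the exceptional curve on $X'$ is $\Delta'_1$. Thus $g_1=g_2=0$, $a>0$, and there are no twigs. Then $k_1=k_2=\nu-2<m$ and $ab<0$. Now \eqref{eq:two} gives $\nu<(\nu-2)^2/m<\nu-2$, which is absurd.

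Hence both vertices are exceptional on both sides, each side has one marked point, and $\nu\le2$. Each vertex has at least $3-\nu$ twigs. Two twigs at the same vertex cannot both be unmarked on both sides. Otherwise Lemma~\ref{lem:plane}(iv) and $\omega'\equiv-\omega$ would give $1\equiv-1\pmod{pq}$.

We will use the following form of the edge determinant formula (cf.\ \cite{EN}). Suppose that there is an unmarked bridge, of determinant $n_1$. Contract all $\sigma$-exceptional curves of $Y$ except the two principal ones. Let $Z$ be the resulting surface, and let $E_1,E_2\subset Z$ be the images of these two curves. Let $q_i$ be the determinant of the branch at $i$ containing the other principal vertex, and let $W_i$ be the product of the determinants of the remaining branches at $i$. Computing the determinants of these two branches and of the whole tree gives
\begin{equation}\label{eq:edge}
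E_1^2=-\frac{q_2}{W_1n_1},\quad E_2^2=-\frac{q_1}{W_2n_1},\quad E_1E_2=\frac1{n_1},\quad n_1=q_1q_2-W_1W_2 .
\end{equation}

\emph{Step 2: $\nu\ne1$.}
Suppose $\nu=1$. We may assume that the vertex $1$ has no marked twig on $X$. It then has exactly two twigs, one of which is marked on $X'$. So the vertex $2$ has no marked twig on $X'$. It too has exactly two twigs, one of which is marked on $X$. By Lemma~\ref{lem:irr}, this marked twig has type $(n,1)$. Let $p$ be the determinant of the other twig at $2$. Lemma~\ref{lem:plane}(iv) on $X'$ gives $p\equiv1\pmod n$, so $p>n$.

In \eqref{eq:edge} we have $q_1=1$, $W_2=p$ and $m=1/n_1\le1$. So $a=-1/W_1-pm$ and $b=1/n-m/p$. Now \eqref{eq:two} gives
\[ k_1k_2=\frac pn+\frac1{W_1}\Bigl(\frac1{mn}-\frac1p\Bigr)>1, \]
whereas $k_1,k_2<1$.

\emph{Step 3: formulas for $\nu=2$.}
By Lemma~\ref{lem:plane}(ii), the marked point on each side is a bridge. So each vertex $i$ has exactly one twig, of determinant $p_i\ge2$, and $k_i=1-1/p_i$. Let $(n_1,\omega_1)$ and $(n_2,\omega_2)$ be the types of the unmarked and the marked bridge of $X$, read from the vertex $1$.

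By Lemma~\ref{lem:irr}, the marked bridge in $Y$ consists of $R$ and, for each $i$, a possibly empty exceptional chain joining $R$ to $i$. Let $w_i$ be the determinant of this chain, so that $W_i=p_iw_i$. At most two branches at $i$ have determinant greater than $1$, and $q_1q_2>1$. Hence
\begin{equation}\label{eq:w}
w_i>1\ \text{ implies }\ q_i=1\ \text{ and }\ w_{3-i}=1 .
\end{equation}
On $Z$ we have $RE_i=1/w_i$ and $R^2=-n_2/(w_1w_2)$. Contracting $R$ gives
\begin{equation}\label{eq:ab}
a=\frac{w_2}{w_1n_2}-\frac{q_2}{W_1n_1},\qquad b=\frac{w_1}{w_2n_2}-\frac{q_1}{W_2n_1}.
\end{equation}
The local contributions to self-intersection, as in \eqref{eq:int}, show that $E_1^2-\omega_1/n_1\in W_1^{-1}\ZZ$ and $a-E_1^2-\omega_2/n_2\in w_1^{-1}\ZZ$. That is,
\begin{equation}\label{eq:cong}
q_2\equiv-\omega_1W_1\pmod{n_1},\qquad w_2\equiv\omega_2w_1\pmod{n_2}.
\end{equation}
By \eqref{eq:edge}, we have $dL=R+N_1E_1+N_2E_2$ with $N_i=p_iq_i+p_1p_2w_i$. Intersecting with $K_Z+E_1+E_2+R$ gives $d(d-3)=k_1N_1+k_2N_2$. The components of $D$ form a basis of a sublattice of index $d$ in $\Pic Y_0$, so $m^2-ab=d^2/(p_1p_2n_1n_2)$. Thus \eqref{eq:two} becomes
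\[ k_1k_2p_1p_2(n_1+n_2)=2d^2>2(k_1N_1+k_2N_2). \]
As $k_i<1$, this gives $n_1+n_2>2(N_1+N_2)/(p_1p_2)$. All these formulas hold for $\mcC'$ too, with $p'_i=p_i$, $a'=-a$ and $b'=-b$. Averaging the two inequalities, we get
\begin{equation}\label{eq:ineq}
n_1+n_2>\frac{q_1+q_1'}{p_2}+\frac{q_2+q_2'}{p_1}+w_1+w_2+w_1'+w_2' .
\end{equation}

\emph{Step 4: the same bridge is marked on both sides.}
Here $n'_i=n_i$ and $\omega'_2\equiv-\omega_2$. By \eqref{eq:ab},
\[ J:=\frac{w_2w_1'+w_1w_2'}{n_2}=\frac{q_2w_1'+q_2'w_1}{p_1n_1}=\frac{q_1w_2'+q_1'w_2}{p_2n_1}, \]
and $J$ is a positive integer by \eqref{eq:cong}. If $w_2=w_2'=1$, then $n_2\le w_1+w_1'$ and $n_1\le(q_1+q_1')/p_2$, contradicting \eqref{eq:ineq}. The case $w_1=w_1'=1$ is symmetric.

By \eqref{eq:w}, we may therefore assume $w_1,w_2'>1$ and $w_2=w_1'=q_1=q_2'=1$. Then $n_1\le(q_2+w_1)/p_1$. From $R^2=d^2-N_1/w_1-N_2$ we get $n_2\equiv p_1\pmod{w_1}$. Since $Jn_2=1+w_1w_2'$, it follows that $w_1$ divides $Jp_1-1$. Hence $n_2\le p_1w_2'<q_1'/p_2$, where the last inequality comes from \eqref{eq:edge}. This again contradicts \eqref{eq:ineq}.

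\emph{Step 5: different bridges are marked.}
Here $n_1'=n_2$, $n_2'=n_1$, $\omega_2'\equiv-\omega_1$ and $\omega_1'\equiv-\omega_2$. Put
\[ j_1:=\frac{q_2w_1'-W_1w_2'}{n_1},\qquad j_2:=\frac{q_1w_2'-W_2w_1'}{n_1}, \]
and define $j'_1,j'_2$ by exchanging the two sides. By \eqref{eq:ab} we have $j'_i=-j_i$, and $j_1$ is an integer by \eqref{eq:cong}. Applying \eqref{eq:edge} on both sides gives
\begin{equation}\label{eq:j}
W_2j_1+q_2j_2=w_2',\qquad W_2'j_1+q_2'j_2=-w_2 .
\end{equation}
So $j_1j_2<0$. After exchanging the sides if necessary, we may assume $j_1>0>j_2$.

Suppose $w_2=1$. Then $j_2'>0$ gives $q_1'>1$, so $w_1'=1$. Now $j_1>0>j_1'$ gives $q_2>p_1>q_2'$. But \eqref{eq:j} gives $q_2|j_2|<p_2j_1\le W_2'j_1<q_2'|j_2|$, a contradiction.

Suppose $w_2>1$. Then $q_2=1$, and $j_1>0$ gives $w_1'>1$. So $q_1'=w_2'=1$. By \eqref{eq:j}, we have $|j_2|=W_2j_1-1\ge2w_2-1$. But $|j_2|=j_2'=(w_2-W_2'w_1)/n_2<w_2$. This contradiction finishes the proof.
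\end{proof}

\section{$G$-combinatorial type and the complement}\label{sec:G}

We recall the definition from \cite[Section~4]{Sh}. A surjection $\theta\colon\pi_1(\PP^2\setminus\mcC)\to G$ defines a normal $G$-cover of $Y$. Then $\Comb_G(\mcC,\theta)$ is the dual graph of the preimage of $\sigma^{-1}(\mcC)$, with its $G$-action, its projection to $\Comb(\mcC)$, and the following weights.

An edge over an edge $y$, with plumbing torus $T_y$, carries the triangular normal form of the lattice $\ker(\pi_1(T_y)\to G)$ in the basis given by the two meridians. A vertex over $v$ carries a genus and an Euler number. These are given by explicit formulas in $g_v$, $e_v$, the matrices of the edges $y$ at $v$, and the orders of the images of $\pi_1(M_v)$, $\langle\gtm_v\rangle$ and $\pi_1(T_y)$ in $G$. A \emph{$G$-equivalence} with respect to $\varphi$ is a graph isomorphism over $\varphi$ that preserves the weights and is equivariant for some automorphism of $G$.

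\begin{thm}\label{thm:G}
Let $\mcC_1,\mcC_2$ be of log general type, with surjections $\theta_i$ onto $G$, and let $\theta_i^\infty\colon\pi_1(\BM(\mcC_i))\to G$ be the induced homomorphisms. Let $\Psi\colon\pi_1(\BM(\mcC_1))\to\pi_1(\BM(\mcC_2))$ be an orientation-preserving isomorphism with $\tau\circ\theta_1^\infty=\theta_2^\infty\circ\Psi$ for an automorphism $\tau$ of $G$. Then there is a $G$-equivalence $\Comb_G(\mcC_1^\dagger,\theta_1)\to\Comb_G(\mcC_2,\theta_2)$ with respect to $\varphi$, where $\mcC_1^\dagger$ and $\varphi$ are obtained from $\Psi$ by Theorem~\ref{thm:direct}.
\end{thm}
\begin{proof}
Restrict the homeomorphism of Theorem~\ref{thm:direct} to the punctured neighborhoods. It induces $\Psi$, so it lifts to a $\tau$-equivariant homeomorphism of their unbranched $G$-covers. The vertices over $v$ correspond to the connected components of the preimage of a punctured neighborhood of the open stratum of $v$. The edges over $y$ correspond in the same way to the components over a punctured neighborhood of the double point. So the lift induces a $\tau$-equivariant graph isomorphism over $\varphi$.

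The relevant subgroups of $G$ correspond under $\tau$ up to conjugacy, so their orders agree. On each $\pi_1(T_y)$, the homeomorphism acts in the meridian bases as the identity or as minus the identity. Both preserve every sublattice, so the matrices agree. Hence all weights agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The end of $\PP^2\setminus\mcC_i$ is $\BM(\mcC_i)\times[0,\infty)$. So $h$ induces an isomorphism $\Psi$ of the groups $\pi_1(\BM(\mcC_i))$, compatible with $h_*$ up to conjugation. The conjugation can be absorbed in $\tau$. By Theorem~\ref{thm:A}(i), $\Psi$ preserves orientation, and Theorem~\ref{thm:G} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
A homeomorphism of exteriors preserves the orientation of the boundary by Theorem~\ref{thm:A}(i). After an isotopy in a collar, it can be glued to the homeomorphism of Theorem~\ref{thm:direct}. This gives $(\PP^2,\mcC_1^\dagger)\cong(\PP^2,\mcC_2)$.

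The second case reduces to the first by a standard argument. A homeomorphism of complements gives $\EM(\mcC_2)\cong\EM(\mcC_1)\cup W$, where $W$ is an $h$-cobordism on $M:=\BM(\mcC_1)$. By Fact~\ref{fact}, there is a homotopy equivalence $W\to M\times[0,1]$ that is a homeomorphism on the boundary. The Farrell--Jones conjecture holds for $\pi_1(M)$ and $\pi_1(M)\times\ZZ$ \cite{BFL}. So $\mathrm{Wh}(\pi_1(M))=0$, and the aspherical $5$-manifold $M\times[0,1]\times S^1$ is topologically rigid relative to its boundary.

Thus the map $W\times S^1\to M\times[0,1]\times S^1$ is homotopic, relative to the boundary, to a homeomorphism. In the infinite cyclic cover, the region between distant copies of $W$ and $M\times[0,1]$ is an $s$-cobordism relative to the boundary. Attaching $\EM(\mcC_1)\times[0,1]$ gives such an $s$-cobordism between the two exteriors. Five-dimensional topological $s$-cobordisms with virtually polycyclic fundamental group are products \cite[Theorem~7.1A]{FQ}. So the exteriors are homeomorphic.
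\end{proof}

\begin{rem}\label{rem:sharp}
Put $B:=\PP^1\setminus\{0,1,\infty\}$ and $G:=\ZZ/3\ZZ$, and let $\chi\colon\pi_1(B)\to G$ send all three meridians to $1$. In the examples below, $\mcC$ is determined up to projective equivalence by its combinatorics, and every algebraic automorphism of the complement preserves $\theta_1$. So passing to a Cremona model cannot restore the conclusion.

(i) The curve $xyz(x-z)(y-z)=0$ has complement $B\times B$, so it is of log general type and of product type. Complex conjugation in the second factor carries $\theta_1=(\chi,\chi)$ to $\theta_2=(\chi,-\chi)$. At each node of the curve, the kernels in $\ZZ^2$ are $\{i+j\equiv0\}$ and $\{i-j\equiv0\}$ modulo $3$, respectively. Hence the $G$-combinatorics differ.

(ii) Three concurrent lines have complement $B\times\CC$, and adding a general line gives $B\times\CC^*$. Since $B\times\RR$ is an open handlebody, every automorphism of $\pi_1(B)$ is induced by an orientation-preserving homeomorphism of either complement. One of these carries $\theta_1=\chi$ to the character with values $1,-1,0$. The cover of the exceptional curve over the triple point has genus $1$ for the first character and genus $0$ for the second. So Theorem~\ref{thm:G} fails without the assumption of log general type.
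\end{rem}

\section{Quasi-triangular curves}\label{sec:qt}

Fix three partitions $(e_{i,j})_j$, $i=1,2,3$, of an integer $d\ge3$, and let $s$ be the greatest common divisor of all the parts. Consider \emph{Artal arrangements} $xyz\Phi=0$, where $C:=\{\Phi=0\}$ is smooth of degree $d$ and
\begin{align*}
\Phi={}&\prod_j(y+c_{1,j}z)^{e_{1,j}}+\prod_j(z+c_{2,j}x)^{e_{2,j}}+\prod_j(x+c_{3,j}y)^{e_{3,j}}\\
&-x^d-y^d-z^d+xyz\,\Phi_0 .
\end{align*}
Here, for each $i$, the numbers $c_{i,j}$ are distinct and $\prod_jc_{i,j}^{e_{i,j}}=1$. Define $\beta\in\ZZ/s\ZZ$ by $\prod_{i,j}c_{i,j}^{e_{i,j}/s}=\exp(2\pi\sqrt{-1}\beta/s)$.

The quasi-triangular curves of \cite[Section~6]{Sh} with parameter $\beta$ are obtained from these arrangements by the standard quadratic transformation. They are Cremona models of degree $2d+3$ of curves of degree $d+3$, which shows that $\mcC_1^\dagger$ is needed in Theorem~\ref{thm:B}. According to \cite[Theorem~6.4]{Sh}, their embedded topology is classified by $\pm\beta$. We show that the complement detects $\pm\beta$. For homeomorphisms and the partitions $(d),(d),(d)$, this is \cite[Theorem~2.2]{ACM}, whose linking argument we follow.

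\begin{thm}
Let two quasi-triangular curves, or two Artal arrangements, have the same partitions of $d\ge3$ and parameters $\beta_1,\beta_2$. If their complements are properly homotopy equivalent, then $\beta_1\equiv\pm\beta_2\pmod s$.
\end{thm}
\begin{proof}
We may take Artal arrangements and assume $s\ge2$. They are of log general type by Remark~\ref{rem:lgt}, and $Y=Y_0$. The principal vertices are $C$, the last exceptional curve at each tangency, and the three lines. These are, respectively, the vertex of positive genus, its neighbors, and the remaining principal vertices.

Let $h$ be a proper homotopy equivalence, and let $f$ be a homeomorphism of boundary manifolds inducing the same map at infinity. By Lemma~\ref{lem:compare}, $f$ preserves these three classes of vertices. The lines form a triangle, so $\varepsilon=1$ and all $\alpha_v$ equal one sign $\alpha$.

Let $\theta_i$ be the map onto $\ZZ/s\ZZ$ sending the meridian of $C$ to $1$ and those of the lines to $0$. Meridians generate the first homology, so $\theta_2\circ h_*=\alpha\theta_1$. The restriction of $\Phi$ to each line is an $s$-th power, so $\theta_i$ vanishes on $\pi_1(M_v)$ for each line $v$. Let $\gamma$ be a loop in the union of these three pieces going once around the triangle. Following a sheet of $t^s=\Phi$ along the $i$-th line from one coordinate point to the next multiplies $t$ by $\prod_jc_{i,j}^{e_{i,j}/s}$. Hence $\theta_1(\gamma)=\pm\beta_1$. The loop $f(\gamma)$ is of the same kind, so $\pm\beta_2=\theta_2(f(\gamma))=\alpha\theta_1(\gamma)$.
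\end{proof}

\end{document}
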